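\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\mathrm{id}}

\title[A short proof of the Arnold--Thom conjecture for the arrival time]{A short proof of the Arnold--Thom conjecture for the arrival time of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Zhu showed that every gradient flow line for the arrival time of a mean convex domain in $\R^3$ has a unique limit point and a limit tangent.
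We give a short proof of this theorem and of its versions for neck and non-degenerate cylindrical singularities in $\R^{n+1}$.
The main step is a maximum principle argument showing that the arrival time is rotationally symmetric at each critical point up to an error of order $2+\alpha$.
We use neither the classification of ancient flows nor the \L ojasiewicz inequalities and convergence rates of Colding--Minicozzi.
\end{abstract}
\maketitle

\section{\bf Introduction}

A gradient flow line of an analytic function converges as soon as it has a limit point, by a theorem of \L ojasiewicz \cite{L84}.
Its secants then converge too, as predicted by Thom \cite{T89} and proved by Kurdyka--Mostowski--Parusi\'nski \cite{KMP}.
Arnold \cite{A04} asked the same question about its tangents.

\begin{conj}[Arnold--Thom]
The unit tangent of a convergent gradient flow line of an analytic function has a limit.
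\end{conj}

Colding--Minicozzi \cite{CM19} conjectured that this also holds for the arrival time of a bounded domain $\Omega\subset\R^{n+1}$ with smooth mean convex boundary.
This is the function $u$ whose level sets form the mean curvature flow starting from $\bd\Omega$ \cite{ES, CGG}. It solves
\begin{align}\label{eq:arrival}
-1=|\n u|\,{\rm div}\Big(\frac{\n u}{|\n u|}\Big),
\end{align}
and in general it is not $C^2$. Throughout, $n\ge2$ and flow lines are non-constant.

\subsection{Main results}

Our purpose is to give a short proof of the main theorem of Lee--Zhu \cite{LZ}.

\begin{thm}\label{thm:main}
Let $u$ be the arrival time of a bounded mean convex domain in $\R^3$.
Then every gradient flow line $\gamma$ of $u$ has exactly one limit point, and $\gamma'/|\gamma'|$ converges.
\end{thm}

Every singularity of a mean convex flow in $\R^3$ is a sphere or a neck, so Theorem~\ref{thm:main} is contained in the next result, which is also due to Lee--Zhu.

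\begin{thm}\label{thm:neck}
Let $u$ be the arrival time of a bounded mean convex domain in $\R^{n+1}$.
If a spherical or neck singularity $p$ is a limit point of a gradient flow line $\gamma$, then $\gamma$ converges to $p$ and $\gamma'/|\gamma'|$ converges.
\end{thm}

We also recover their theorem for non-degenerate cylindrical singularities (Theorem~\ref{thm:nondeg}).
We do not discuss their extension to flows that are not mean convex.
The proofs rest on the following estimate, which holds at every singularity in every dimension.

\begin{thm}\label{thm:sym-intro}
There is $\alpha=\alpha(n)>0$ with the following property.
At each critical point $p$ of $u$ the tangent cylinder is unique, and if $K$ is an infinitesimal rotation fixing its axis through $p$ pointwise, then
$K\cdot\n u(x)=O(|x-p|^{2+\alpha})$.
\end{thm}

\subsection{Previous results and proof ideas}

Colding--Minicozzi \cite{CM19} proved the conjecture for arrival times of class $C^2$.
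The proof of Theorem~\ref{thm:main} in \cite{LZ}, which is the only earlier one known to us, has three parts.
Uniqueness of the limit point comes from the structure of the singular set \cite{CM16b} and the characterization of $C^2$ arrival times \cite{CM18}.
Next, the classification of ancient flows \cite{BC19, BC21, ADS20, CHHW} is used to show that the limit flows along $\gamma$ are either all bowls or all cylinders.
Finally, the cylindrical case is reduced to the summability estimate of \cite{CM19}, which builds on the \L ojasiewicz inequalities of \cite{CM15}.
Some of these ingredients have since been reproved \cite{G25, BL, CH26}.

We use none of them. Our input is the basic theory of mean convex flows, collected in Theorem~\ref{thm:facts}.
We do not even assume the uniqueness of cylindrical tangent flows \cite{CM15}; its mean convex case comes out of the argument.

We keep the division of flow lines in \cite{LZ} into those that approach transversely to the axis and those that approach along it.
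For a transverse line, $K\cdot\n u$ is the angular momentum, and Theorem~\ref{thm:sym-intro} makes the angular velocity integrable.
For an axial line, a version of Theorem~\ref{thm:sym-intro} with moving centers shows that the blowups along $\gamma$ are rotationally symmetric.
If the blown-up flow line were off the axis of symmetry, it would leave that axis backward in time at a definite exponential rate.
An invariant cone shows that it moves more slowly than this.
The cone replaces the backward propagation of cylindricality in \cite{LZ}, and it also gives the uniqueness of the limit point.

The proof of Theorem~\ref{thm:sym-intro} is modeled on the neck improvement theorem of Brendle--Choi \cite{BC19, BC21}; see Du--Zhu \cite{DZ} for general cylinders.
From them we take the idea of expanding the Jacobi field of a rotation in spherical harmonics and removing the first mode by moving the axis.
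The scheme of a blowup combined with a non-concentration estimate goes back to Simon \cite{S93}, and comparing a rotational Jacobi field with the mean curvature is a familiar device (cf.\ \cite{H15}).
What we add is the barrier in Lemma~\ref{lem:tube}.
It controls $K\cdot\n u$ in a thin tube around the axis using only the $C^{1,1}$ bound for $u$.
Thus the symmetry improves on whole balls, and we never need to know which caps or singularities the tube contains.

Section~\ref{sec:prelim} contains the background and two linear estimates, and Section~\ref{sec:sym} proves Theorem~\ref{thm:sym-intro}.
Theorems~\ref{thm:main} and~\ref{thm:neck} are proved in Section~\ref{sec:neck}.
Section~\ref{sec:nondeg} treats non-degenerate singularities.

\section{\bf Preliminary facts for arrival time functions}\label{sec:prelim}

\subsection{Blowups}

Let $L\subset\R^{n+1}$ be an affine $k$-plane with $0\le k\le n-1$. We always write $m=n-k$.
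Let $y_L(x)$ be $x$ minus its nearest point in $L$. The arrival time of the shrinking cylinder with axis $L$ is
\begin{align*}
Q_L=-\frac{|y_L|^2}{2m},\qquad\text{and}\qquad m\n Q_L=-y_L .
\end{align*}
Let $\cK(L)$ be the set of Killing fields that vanish on $L$ and whose linear part has operator norm at most $1$.
A function $v$ is \emph{symmetric about $L$} if $K\cdot\n v=0$ for all $K\in\cK(L)$.

Parabolic rescaling of the flow replaces $u$ by
\begin{align*}
u_{x,r}(\xi)=r^{-2}\big(u(x+r\xi)-u(x)\big).
\end{align*}

\begin{definition}
A \emph{blowup} at a critical point $p$ is a $C^1_{\rm loc}$ limit $v=\lim u_{x_i,r_i}$ with $x_i\to p$ and $r_i\to0$.
It is \emph{centered} if $\n v(0)=0$, it is \emph{along} a set $\Gamma$ if all $x_i\in\Gamma$, and it is a \emph{tangent function} if all $x_i=p$.
\end{definition}

The sets $\{v\ge t\}$ form a limit flow at $p$, which is a tangent flow when $x_i=p$.
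The next theorem lists everything we use about mean convex flows.
After running the flow for a short time, we assume that $\bd\Omega$ is strictly mean convex.

\begin{thm}\label{thm:facts}
The arrival time $u$ has the following properties.\\
(1) (\cite{CM16a}) The gradient $\n u$ is Lipschitz, say with constant $\Lambda$.
The critical points of $u$ are the singular points of the flow, and elsewhere $u$ is a smooth solution of \eqref{eq:arrival}.\footnote{This is the preliminary part of \cite{CM16a}. It needs only the curvature estimate and the partial regularity theorem \cite[Theorems 1.8 and 1.15]{HK}.}\\
(2) (\cite{W03, W15}, \cite[Theorem 1.14]{HK}) Every blowup has convex superlevel sets.
Every tangent function at a critical point of $u$, or of a blowup of $u$, equals $Q_A$ for a linear subspace $A$ of dimension at most $n-1$.\\
(3) (\cite{H90}, cf.\ \cite{W00, HK}) The Gaussian density of a limit flow at $p$ is nowhere larger than that of the flow at $p$.
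If the two are equal at the space-time origin, then the limit flow is self-similar for $t<0$.\\
(4) (\cite{S94}) The Gaussian density at a point with tangent function $Q_A$ is a strictly increasing function of $\dim A$.
\end{thm}

By (4), the number $k=\dim A$ depends only on the critical point, and we call it the \emph{type}.
Spherical singularities have type $0$, and neck singularities have type $1$.

By a \emph{solution} we mean a function with $\Lambda$-Lipschitz gradient that is smooth and satisfies \eqref{eq:arrival} at its regular (non-critical) points.
Each $u_{x,r}$ is a solution, so $u_{x_i,r_i}$ subconverges in $C^1_{\rm loc}$ whenever $x_i\to p$, $r_i\to0$, and $|\n u(x_i)|/r_i$ is bounded.
If solutions converge in $C^1$, then they converge smoothly near the regular points of the limit.
Indeed, their level sets are graphical mean curvature flows with bounded slope there, and interior estimates apply.

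We parametrize flow lines by $\gamma'(s)=\n u(\gamma(s))$ for $s\in[0,\infty)$. The parameter $s$ is unchanged by rescaling.
Since $\n u$ is Lipschitz, $\gamma$ never meets a critical point.
Also, $u\circ\gamma$ is bounded and has the uniformly continuous derivative $|\gamma'|^2$.
Hence $\gamma'(s)\to0$, so all limit points of $\gamma$ are critical. At least one exists by compactness.

\subsection{The linearized equation}

Let $v$ be a solution. At regular points, put $\nu=\n v/|\n v|$ and let $\top$ denote projection onto $\nu^\perp$.
Equation \eqref{eq:arrival} says that the trace of $\n^2v$ over $\nu^\perp$ is $-1$. Its linearization is
\begin{align*}
\cL_vw=\Delta w-\n^2w(\nu,\nu)-\frac{2}{|\n v|}\,\n^2v\big(\nu,(\n w)^\top\big).
\end{align*}
This operator is parabolic, with $v$ as the time variable.
Since \eqref{eq:arrival} is invariant under rigid motions, $\cL_v(K\cdot\n v)=0$ for every Killing field $K$.
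The first lemma shows that $K\cdot\n v$ cannot concentrate where $\n v$ is small.

\begin{lemma}\label{lem:tube}
Let $v$ be a solution near the closure of a ball $B=B_R(x_0)$ with $R\le1$, and let $w=K\cdot\n v$ for a Killing field $K$.
Suppose $|w|\le1$ and $|\n v|\le1$ on $B$. Then for every open set $U\ni x_0$,
\begin{align*}
|w(x_0)|\le\sup_{\bd U\cap B}|w|+NR^{-2}\sup_{U\cap B}|\n v|,
\end{align*}
where $N=n(2n+4\Lambda)+1$.
\end{lemma}

\begin{proof}
The partial derivatives of $v$ lie in the kernel of $\cL_v$. Hence, at regular points, the chain rule and the Cauchy--Schwarz inequality give
\begin{align*}
\cL_v|\n v|=\frac{\big|\n^2v|_{\nu^\perp\times\nu^\perp}\big|^2}{|\n v|}\ge\frac1{n|\n v|},
\qquad\text{while}\qquad
\cL_v|x-x_0|^2\le\frac{2n+4\Lambda}{|\n v|}.
\end{align*}
So $\phi=\pm w+R^{-2}\big(N|\n v|-|x-x_0|^2\big)$ satisfies $\cL_v\phi>0$, and it has no local maximum at a regular point of $B$.
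Its maximum over $\overline{U\cap B}$ is therefore attained at a critical point of $v$, on $\bd B$, or on $\bd U\cap B$.
In the first two cases $\pm w-R^{-2}|x-x_0|^2\le0$ at that point, because $w$ vanishes at critical points and $|w|\le1$.
Since $\pm w(x_0)\le\phi(x_0)$, the lemma follows.
\end{proof}

The second lemma concerns the exact cylinder.
Write $x=(y,z)\in\R^{m+1}\times\R^k$, $A=\{y=0\}$, and $\rho=|y|$.
We expand functions in spherical harmonics on the spheres where $\rho$ and $z$ are constant.

\begin{lemma}\label{lem:linear}
Let $w$ be a smooth function on $\{0<\rho\le\frac12,\ |z|\le\frac12\}$ with $\cL_{Q_A}w=0$, $|w|\le1$, and mean zero on each sphere.
Write $w=y\cdot h(\rho,z)+w^\perp$, where $w^\perp$ consists of the harmonics of degree at least two.
Then there is an affine map $\ell\colon\R^k\to\R^{m+1}$, with coefficients bounded by $C=C(n)$, such that
\begin{align*}
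|h-\ell(z)|\le C|x|^2\quad\text{and}\quad|w^\perp|\le C\rho^{2+2/m}\qquad\text{in }B_{1/4}\setminus A.
\end{align*}
\end{lemma}

\begin{proof}
With $t=-\rho^2/2m$, the equation reads $\bd_tw=\Delta_zw+\rho^{-2}\Delta_{S^m}w$.
The first three eigenvalues of $-\Delta_{S^m}$ are $0$, $m$, and $2(m+1)$.
Using $\bd_t\rho=-m/\rho$, we find that $\bd_th=\Delta_zh$, and that $F=\int_{S^m}(w^\perp)^2$ satisfies $(\bd_t-\Delta_z)F\le-4(m+1)\rho^{-2}F$.
Thus $|h|^2$ and $\rho^{-4-4/m}F$ are subsolutions of the heat equation on $\{|z|\le\frac12\}\times[-\frac1{8m},0)$. Both are at most $C|t|^{-4}$.

The function $\psi=(\frac14-|z|^2)^2$ satisfies $|\n\psi|^2\le4\psi$.
Hence $(\psi-\lambda t)^{-4}$ is a supersolution for a large $\lambda=\lambda(n)$, and it is at least $C^{-1}|t|^{-4}$ on the parabolic boundary.
By the maximum principle,
\begin{align*}
|h|\le C\quad\text{and}\quad F\le C\rho^{4+4/m}\qquad\text{for }|z|\le\tfrac38 .
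\end{align*}
Interior estimates at scale $\rho$ turn the second bound into the claimed pointwise bound for $w^\perp$.
Interior estimates for the heat equation bound the derivatives of $h$ in $z$ and $t$ for $|z|,\rho\le\frac14$, uniformly up to $t=0$.
We take $\ell$ to be the first-order Taylor polynomial of $h|_{t=0}$ at $z=0$.
\end{proof}

\section{\bf Rotational symmetry at cylindrical singularities}\label{sec:sym}

\subsection{Improvement of symmetry}

For a solution $v$, a $k$-plane $L$, and a ball $B$ of radius $r$, define the scale-invariant quantities
\begin{align*}
D(v,L,B)=\frac1r\sup_B|m\n v+y_L|,\qquad
S(v,L,B)=\frac1{r^2}\sup_{K\in\cK(L)}\sup_B|K\cdot\n v|.
\end{align*}
The first measures the distance from $v$ to $Q_L$, and the second measures the failure of $v$ to be symmetric about $L$.

\begin{lemma}\label{lem:axis}
Let $A$ and $L$ be $k$-planes. If $S(Q_A,L,B_1)=0$ and $D(Q_A,L,B_1)\le\frac12$, then $L=A$.
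\end{lemma}

\begin{proof}
The polynomial $Q_A$ is symmetric about $L$, so its zero set $A$ is invariant under rotations about $L$.
If $A$ had a point outside $L$, it would contain the orbit of that point, and so a unit vector $\xi\perp L$ would be parallel to $A$.
The values of $y_L-y_A$ at $\pm\xi$ would then differ by $2\xi$, contradicting $|y_L-y_A|\le\frac12$.
Thus $A\subset L$, and the dimensions agree.
\end{proof}

\begin{prop}\label{prop:improve}
There are $\theta=\theta(n)\in(0,1)$, $C_0=C_0(n)$, and $\eps_0=\eps_0(n,\Lambda)\in(0,\frac12)$ with the following property.
Let $v$ be a solution on $B=B_r(x)$ such that $D(v,A,B)\le\eps_0$ for some $k$-plane $A$ through $x$.
Let $L$ be a $k$-plane with
\begin{align*}
D(v,L,B)\le\tfrac12\quad\text{and}\quad S:=S(v,L,B)\le\eps_0.
\end{align*}
Then there is a rigid motion $g$, with $|g-\id|\le C_0Sr$ on $B$, such that
\begin{align*}
D\big(v,gL,B_{\theta r}(x)\big)\le\tfrac12\quad\text{and}\quad S\big(v,gL,B_{\theta r}(x)\big)\le\tfrac12S .
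\end{align*}
\end{prop}

\begin{proof}
The constants $\theta$ and $C_0$ are specified in Step 3.
Suppose that there are counterexamples $v_i,L_i,S_i$ with $\eps_0\to0$, normalized so that $B=B_1$ and $v_i(0)=0$.
Along a subsequence, $v_i\to Q_A$ in $C^1(B_1)$ for a linear $k$-plane $A=\{y=0\}$, and $L_i\to A$ by Lemma~\ref{lem:axis}.
Hence, for any rigid motions $g_i\to\id$, the conclusion about $D$ holds for large $i$.
In particular $S_i>0$, since otherwise $g=\id$ would work.

After rigid motions tending to the identity, we may assume that $L_i=A$.
This moves the centers of the balls slightly, so we use the hypothesis only on $B_{3/4}$ and prove the improved bound on $B_{2\theta}$.

\smallskip
\noindent\textbf{Step 1:} The limit away from the axis.

The elements of $\cK(A)$ are the fields $K_J=(Jy,0)$ with $J$ skew-symmetric and $\|J\|\le1$.
The functions $w^i_J=S_i^{-1}K_J\cdot\n v_i$ are linear in $J$, are bounded by $1$, and solve $\cL_{v_i}w_J^i=0$.
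By interior estimates, a subsequence converges smoothly on compact subsets of $B_{3/4}\setminus A$, uniformly in $J$, to solutions $w_J$ of $\cL_{Q_A}w_J=0$.

Differentiation along $K_J$ commutes with the expansion in spherical harmonics.
So $w_J^i$ has mean zero on each sphere, and its part of degree one is $Jy\cdot h_i$, where $y\cdot h_i$ is the part of degree one of $v_i/S_i$.
Each component of $h_i$ is a component of $J^Th_i$ for a coordinate rotation $J$.
Therefore $h_i$ converges, and Lemma~\ref{lem:linear} approximates the limit by a single affine map $a+Pz$, independent of $J$.
For some $C_1=C_1(n)$, we obtain $|a|+\|P\|\le C_1$ and
\begin{align}\label{eq:expansion}
|w_J|\le C_1|y|,\qquad|w_J-Jy\cdot(a+Pz)|\le C_1|x|^{2+1/n}\qquad\text{in }B_{1/4}\setminus A.
\end{align}

\noindent\textbf{Step 2:} The limit near the axis.

Fix a small $\eta>0$ and let $U=\{|y|<\eta\}$.
Apply Lemma~\ref{lem:tube} to $w_J^i$ with $R=\frac18$ at each $x_0\in U\cap B_{1/8}$.
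On $\bd U\cap B_{1/4}$ we have $w^i_J\to w_J$ uniformly, and on $U\cap B_{1/4}$ we have $|\n v_i|\le\eta+o(1)$. Hence
\begin{align*}
\limsup_{i\to\infty}\ \sup_{U\cap B_{1/8}}|w_J^i|\le(C_1+64N)\,\eta .
\end{align*}
Since $\eta$ is arbitrary, $w^i_J\to w_J$ uniformly on all of $B_{1/8}$, where $w_J=0$ on $A$.

\smallskip
\noindent\textbf{Step 3:} Moving the axis.

Let $g_i$ be the time-$S_i$ flow of the Killing field $X=m\,(a+Pz,\,-P^Ty)$.
Then $|g_i-\id|\le C_0S_i$ on $B_2$ for some $C_0=C_0(n)$.
The elements of $\cK(g_iA)$ are the fields
\begin{align*}
(g_i)_*K_J=K_J+S_i[K_J,X]+O(S_i^2).
\end{align*}
Since $K_J\cdot\n Q_A=0$ and $X\cdot\n Q_A=-y\cdot(a+Pz)$, we have $[K_J,X]\cdot\n Q_A=-Jy\cdot(a+Pz)$. By Step 2,
\begin{align*}
S_i^{-1}\big((g_i)_*K_J\big)\cdot\n v_i\ \longrightarrow\ w_J-Jy\cdot(a+Pz)
\end{align*}
uniformly on $B_{1/8}$ and in $J$.
Choose $\theta\le\frac1{16}$ with $C_1(2\theta)^{2+1/n}\le\frac14\theta^2$.
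By \eqref{eq:expansion}, the left side has absolute value at most $\frac12\theta^2$ on $B_{2\theta}$ for large $i$.
Thus $g_i$ satisfies the conclusion, a contradiction.
\end{proof}

\subsection{Symmetry of blowups}

We now iterate Proposition~\ref{prop:improve}, at a critical point and at nearby centers.

\begin{definition}
Let $p$ be a critical point of type $k$. A set $\Gamma\ni p$ is \emph{cylindrical at $p$} if every centered blowup at $p$ along $\Gamma$ equals $Q_A$ for a linear $k$-plane $A$, which may depend on the blowup.
\end{definition}

The set $\{p\}$ is cylindrical at $p$ by Theorem~\ref{thm:facts}. The following result contains Theorem~\ref{thm:sym-intro}.

\begin{thm}\label{thm:sym}
Let $p$ be a critical point of $u$.\\
(1) There is only one tangent function $Q_A$ at $p$. Moreover, there are $\alpha=\alpha(n)>0$ and $C$ such that
$|K\cdot\n u(x)|\le C|x-p|^{2+\alpha}$ for all $K\in\cK(p+A)$ and all $x$ near $p$.\\
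(2) If $\Gamma$ is cylindrical at $p$, then every blowup at $p$ along $\Gamma$ is symmetric about a translate of $A$, and every centered one equals $Q_A$.
\end{thm}

\begin{proof}
Let $\Gamma$ be cylindrical at $p$.
By compactness, there is $\delta>0$ such that whenever $x\in\Gamma\cap B_\delta(p)$, $0<r\le\delta$, and $|\n u(x)|\le\delta r$, some $k$-plane $L$ through $x$ has $D(u,L,B_r(x))\le\eps_0$.
Fix $x\in\Gamma\cap B_\delta(p)$ with $|\n u(x)|\le\delta^2$.
Put $\delta_j=\theta^j\delta$ and $B^j=B_{\delta_j}(x)$, and call $j\ge0$ \emph{admissible} if $|\n u(x)|\le\delta\delta_j$.

Choose $L_0$ through $x$ with $D(u,L_0,B^0)\le\eps_0$.
Then $S(u,L_0,B^0)\le\eps_0$, because $K\cdot y_{L_0}=0$ for $K\in\cK(L_0)$.
Applying Proposition~\ref{prop:improve} at each admissible $j$ in turn gives planes $L_{j+1}=g_jL_j$ with
\begin{align*}
D(u,L_j,B^j)\le\tfrac12,\qquad S(u,L_j,B^j)\le2^{-j}\eps_0,\qquad\sup_{B^j}|g_j-\id|\le C2^{-j}\delta_j .
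\end{align*}
Since $g_l-\id$ is affine, it is bounded by $C2^{-l}\delta_j$ on $B^j$ when $j\le l$.
Summing over $l$, we see that every later plane is the image of $L_j$ under a rigid motion within $C2^{-j}\delta_j$ of the identity on $B^j$.
On $B^j$ we also have $|\n u|+|y_{L_j}|\le C\delta_j$, so such a motion changes $D$ and $S$ by at most $C2^{-j}$.
Let $L(x)$ be the last of the planes $L_j$, or a subsequential limit if there are infinitely many. Then, with $C$ independent of $x$,
\begin{align}\label{eq:all-scales}
D(u,L(x),B^j)\le\tfrac12+C2^{-j}\quad\text{and}\quad S(u,L(x),B^j)\le C2^{-j}
\end{align}
for all admissible $j$.

Now let $v=\lim u_{x_i,r_i}$ be a blowup along $\Gamma$.
Changing the $r_i$ by bounded factors and passing to a subsequence only dilates $v$.
So we may assume that $r_i=\delta_{j_i}$, where $j_i\to\infty$ is admissible for $x_i$.
By \eqref{eq:all-scales}, the planes $r_i^{-1}(L(x_i)-x_i)$ subconverge to a plane $L$ with $D(v,L,B_1)\le\frac12$.
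Taking $j=j_i-l$ gives $S(v,L,B_{\theta^{-l}})=0$ for each $l\ge0$.
Hence $v$ is symmetric about $L$. If $v$ is centered, then $v=Q_L$ by Lemma~\ref{lem:axis}.

Taking $x_i=p$ shows that every tangent function is $Q_A$, where $A$ is the linear plane parallel to $L(p)$.
Letting $j\to\infty$ in the first inequality of \eqref{eq:all-scales} gives $p\in L(p)$, so $L(p)=p+A$.
The second inequality is then the estimate in (1), with $\theta^\alpha=\frac12$.

The same reasoning shows that $p+A$ is the only plane satisfying \eqref{eq:all-scales} at $x=p$ for all $j$.
If $x_i\to p$ in $\Gamma$, then every subsequential limit of $L(x_i)$ is such a plane, so $L(x_i)\to p+A$.
Thus the plane $L$ above is always parallel to $A$, which proves (2).
\end{proof}

\section{\bf Flow lines at neck singularities}\label{sec:neck}

Let $\gamma$ be a flow line with a limit point, which we place at the origin, and let $Q_A$ be the tangent function there.
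We write $y=y_A$. By Theorem~\ref{thm:sym}(1),
\begin{align}\label{eq:hessian}
m\n u(x)=-y(x)+o(|x|).
\end{align}
When the origin is a neck singularity, we write $A=\R e$ with $|e|=1$ and $x=y(x)+z(x)e$.

\subsection{Uniqueness of limit points}

In this subsection the origin is a neck singularity, and $\Gamma$ is the closure of the image of $\gamma$.

\begin{lemma}\label{lem:cyl}
The set $\Gamma$ is cylindrical at $0$.
\end{lemma}

\begin{proof}
Let $v=\lim u_{x_i,r_i}$ be a centered blowup along $\Gamma$.
By Theorem~\ref{thm:facts}, the critical point $0$ of $v$ has type $1$ or $0$.
If it has type $1$, then $v$ is self-similar, so it equals its own tangent function, as required.

Suppose that it has type $0$. Then $v<0$ on $\bd B_\eta$ for arbitrarily small $\eta>0$.
For such an $\eta$ and large $i$, we have $u<u(x_i)$ on $\bd B_{\eta r_i}(x_i)$.
Since $x_i\in\Gamma$ and $u$ increases along $\gamma$, the flow line eventually stays in $B_{\eta r_i}(x_i)$.
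As $0$ is a limit point, $|x_i|\le\eta r_i$.
Thus $|x_i|=o(r_i)$ and $v=\lim u_{0,r_i}=Q_A$, which has type $1$. This is a contradiction.
\end{proof}

Theorem~\ref{thm:sym}(2) therefore applies to $\Gamma$. It gives a family of invariant cones.

\begin{lemma}\label{lem:cone}
For each $\eps\in(0,\frac14)$ there is $\delta>0$ such that the following holds for all $x\in\Gamma\cap B_\delta$, with $R=|\n u(x)|/\delta$.\\
(1) If $x'\in B_\delta$ and $|x'-x|\ge R$, then $|m\n u(x')+y(x'-x)|\le\eps|x'-x|$.\\
(2) As long as $\gamma$ stays in $B_\delta$, it cannot leave the set
\begin{align*}
\cC(x)=\big\{x':|y(x'-x)|<|z(x'-x)|+R\big\}.
\end{align*}
\end{lemma}

\begin{proof}
If (1) failed for points $x_i,x_i'$ with $\delta\to0$, then the scales $r_i=|x_i'-x_i|$ would give a centered blowup along $\Gamma$ different from $Q_A$. This contradicts Theorem~\ref{thm:sym}(2).

For (2), write $\gamma-x=y+ze$. At a first exit time we have $|y|=|z|+R$.
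Here $y\ne0$, since otherwise $R=0$ and $\gamma$ would meet the critical point $x$.
Since $R\le|\gamma-x|\le2|y|$, part (1) gives
\begin{align*}
m\,\frac{d}{ds}\big(|y|\pm z\big)\le-(1-4\eps)|y|<0
\end{align*}
for both signs. So $|y|-|z|>R$ slightly earlier, a contradiction.
\end{proof}

\begin{thm}[\L ojasiewicz at a neck]\label{thm:limit}
The flow line $\gamma$ converges to $0$.
\end{thm}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:cone} with $\eps=\frac15$.
By part (1), distinct limit points $q,q'\in B_\delta$ satisfy $|y(q-q')|\le\frac15|q-q'|$, and hence $q\in\cC(q')$.

If $\gamma$ does not converge to $0$, then there are $\eta\in(0,\delta)$ and intervals $[a_i,b_i]$, with $a_i\to\infty$, such that
\begin{align*}
\gamma([a_i,b_i])\subset\overline{B_\eta},\qquad\gamma(a_i)\to q\in\bd B_\eta,\qquad\gamma(b_i)\to0 .
\end{align*}
Since $q\in\cC(0)$, we have $z(q)\neq0$.
Choose $c_i\in[a_i,b_i]$ with $z(\gamma(c_i))=z(q)/2$, and pass to a subsequence so that $\gamma(c_i)\to q'$.
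The open set $\cC(q')$ contains $q$, so it contains $\gamma(a_i)$ for large $i$.
By Lemma~\ref{lem:cone}(2), it contains $\gamma(c_i)$.
This is impossible, because $q'$ is critical and $z(\gamma(c_i)-q')=0$.
\end{proof}

\subsection{Uniqueness of limit tangents}

We begin with transverse flow lines. In the next lemma the origin may have any type.

\begin{lemma}\label{lem:transverse}
If $\gamma\to0$ and $|\gamma(s)|\le C|y(\gamma(s))|$ for large $s$, then $\gamma'/|\gamma'|$ converges.
\end{lemma}

\begin{proof}
Write $y=y(\gamma(s))$ and $\omega=y/|y|$. By \eqref{eq:hessian}, $m\gamma'=-y+o(|y|)$.
So $|y|$ decays exponentially, and $\gamma'/|\gamma'|=-\omega+o(1)$.
For each unit vector $\xi$ orthogonal to $A$ and $\omega$, there is $K\in\cK(A)$ with $K(\gamma(s))=|y|\xi$.
Theorem~\ref{thm:sym}(1) gives
\begin{align*}
|\omega'\cdot\xi|=|y|^{-2}\,|K\cdot\n u(\gamma(s))|\le C|y|^\alpha .
\end{align*}
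Hence $\omega'$ is integrable, and $\omega$ converges.
\end{proof}

\begin{lemma}\label{lem:axial}
Suppose that the origin is a neck singularity and that $|y(\gamma(s))|<|z(\gamma(s))|$ for arbitrarily large $s$.
Then $\gamma'/|\gamma'|$ converges to $e$ or to $-e$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:limit}, $\gamma\to0$. Take any $s_i\to\infty$, and put $x_i=\gamma(s_i)$ and $r_i=|\gamma'(s_i)|$.
Along a subsequence, $u_{x_i,r_i}$ converges to a blowup $v$ with $\n v(0)=\lim\gamma'(s_i)/|\gamma'(s_i)|$.
The curves $r_i^{-1}(\gamma(s_i+s)-x_i)$ converge to the flow line $\sigma\colon\R\to\R^{n+1}$ of $v$ with $\sigma(0)=0$, which consists of regular points.
By Theorem~\ref{thm:sym}(2), $v$ is symmetric about a line $L$ parallel to $e$.

We will show that $0\in L$, so that $\n v(0)=\pm e$.
Then $\pm e$ are the only possible subsequential limits of $\gamma'/|\gamma'|$, and the lemma follows by continuity.

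\smallskip
\noindent\textbf{Step 1:} The axis attracts $\sigma$ at a definite rate.

We claim that at each regular point $x$ of $v$ there is $\kappa(x)>0$ with
\begin{align}\label{eq:kappa}
y(\n v)=-\kappa\,y_L\quad\text{and}\quad\n^2v(\xi,\xi)=-\kappa\quad\text{for all unit }\xi\perp e,\n v .
\end{align}
On $L$, symmetry and \eqref{eq:arrival} give this with $\kappa=1/n$.
Off $L$, put $\rho=|y_L|$ and $\kappa=-\rho^{-1}\bd_\rho v$. By symmetry, \eqref{eq:kappa} holds once we know that $\bd_\rho v<0$.
The convex set $\{v\ge v(x)\}$ contains the flat $n$-disk bounded by the orbit of $x$, so $\bd_\rho v(x)\le0$.
If equality held, the hyperplane of this disk would support the convex set, and the disk would lie in the level set through $x$.
This is impossible, because near $x$ that level set has mean curvature $1/|\n v|>0$. The claim follows.

Consequently there is $c>0$, depending only on $\gamma$, such that for all large $s$,
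\begin{align*}
\n^2u|_{\gamma(s)}(\xi,\xi)\le-c\qquad\text{for all unit }\xi\perp e,\gamma'(s).
\end{align*}
Indeed, otherwise some choice of the $s_i$ would give a blowup with $\kappa(0)\le0$.
Such vectors $\xi$ exist because $n\ge2$, and passing to the limit at the points $\gamma(s_i+s)$ gives $\kappa(\sigma(s))\ge c$ for all $s\in\R$.
By \eqref{eq:kappa}, $\frac d{ds}y_L(\sigma)=-\kappa\,y_L(\sigma)$, and so
\begin{align}\label{eq:fast}
|y_L(\sigma(-s))|\ge\exp(cs)\,|y_L(0)|\qquad\text{for }s\ge0 .
\end{align}

\noindent\textbf{Step 2:} The curve $\sigma$ moves more slowly than this.

Fix $0<\eps<\min\{\frac14,\frac c2\}$, take $\delta$ from Lemma~\ref{lem:cone}, and put $R_i=r_i/\delta$.
Choose $\bar s$ such that $\gamma([\bar s,\infty))\subset B_\delta$ and $|y(\gamma(\bar s))|<|z(\gamma(\bar s))|$.
Since $x_i\to0$, we have $\gamma(\bar s)\in\cC(x_i)$ for large $i$, and hence $\gamma([\bar s,s_i])\subset\cC(x_i)$.
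Writing $z_i=z(\gamma-x_i)$, we get
\begin{align*}
|\gamma-x_i|\le2|z_i|+R_i\qquad\text{on }[\bar s,s_i].
\end{align*}
Where $|\gamma-x_i|\ge R_i$, Lemma~\ref{lem:cone}(1) gives $|z_i'|\le\eps|\gamma-x_i|$. Elsewhere $|z_i'|\le r_i+\Lambda R_i$.
Thus $|z_i'|\le2\eps|z_i|+Cr_i$ on $[\bar s,s_i]$, with $C$ independent of $i$.
We apply Gronwall's inequality backward from $z_i(s_i)=0$, divide by $r_i$, and let $i\to\infty$. This gives
\begin{align*}
|\sigma(-s)|\le C\exp(2\eps s)\qquad\text{for }s\ge0 .
\end{align*}
Since $2\eps<c$, comparison with \eqref{eq:fast} forces $y_L(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:neck}]
If the origin is spherical, then $y(x)=x$, and \eqref{eq:hessian} shows that $\gamma\to0$ once it comes close enough to $0$. Lemma~\ref{lem:transverse} then applies.
If the origin is a neck singularity, then $\gamma\to0$ by Theorem~\ref{thm:limit}.
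Either $|z(\gamma(s))|\le|y(\gamma(s))|$ for all large $s$ and Lemma~\ref{lem:transverse} applies, or Lemma~\ref{lem:axial} applies.
This proves Theorem~\ref{thm:neck}.
When $n=2$, every flow line has a limit point of type $0$ or $1$, so Theorem~\ref{thm:main} follows.
\end{proof}

\section{\bf Flow lines at non-degenerate cylindrical singularities}\label{sec:nondeg}

As in \cite{LZ}, a singularity $p$ is \emph{non-degenerate} if every non-trivial limit flow at $p$ with base times earlier than $u(p)$ is a multiplicity one cylinder.
Every blowup at $p$ along
\begin{align*}
\Gamma=\{u<u(p)\}\cup\{p\}
\end{align*}
then has the form $Q_L+{\rm const}$, where a priori the dimension and direction of $L$ may vary.

\begin{thm}\label{thm:nondeg}
Let $p$ be a non-degenerate singularity with tangent function $Q_A$.
Then every blowup at $p$ along $\Gamma$ is $Q_L+{\rm const}$ for a translate $L$ of $A$.
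If $p$ is a limit point of a flow line $\gamma$, then $\gamma$ converges to $p$, and both $\gamma'(s)/|\gamma'(s)|$ and $u_{\gamma(s),|\gamma'(s)|}$ converge as $s\to\infty$.
\end{thm}

\begin{proof}
Let $p=0$ have type $k$. We first show that $\Gamma$ is cylindrical at $0$.
For each $j$, the functions $Q_{A'}$ with $A'$ a linear $j$-plane form a compact subset of $C^1(\overline{B_1})$.
Choose disjoint open neighborhoods $\mathcal U_j$ of these sets.
By compactness, there is $\delta>0$ such that $u_{x,r}$ lies in some $\mathcal U_j$ whenever $x\in\Gamma\cap B_\delta$, $0<r\le\delta$, and $|\n u(x)|\le\delta r$.
By continuity, $j$ does not depend on $r$.
It equals $k$ for $x=0$, and hence, taking $r=\delta$, for all $x\in\Gamma$ near $0$.
So $\Gamma$ is cylindrical at $0$.

If $u_{x_i,r_i}\to Q_L+{\rm const}$ and $\lambda_i\to\infty$ slowly enough, then $u_{x_i,\lambda_ir_i}$ converges to the centered blowup $Q_{A'}$, where $A'$ is the linear plane parallel to $L$.
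Theorem~\ref{thm:sym}(2) gives $A'=A$, which proves the first claim.

Taking $r_i=|\n u(x_i)|$ shows that $\n^2u(\nu,\nu)\to-1/m$ as $x\to0$ through regular points of $\Gamma$.
The flow line $\gamma$ lies in $\Gamma$, so in a small ball around $0$,
\begin{align*}
\frac d{ds}|\gamma'|=\n^2u(\nu,\nu)\,|\gamma'|\le-\frac{|\gamma'|}{2m}.
\end{align*}
An arc of $\gamma$ in this ball that starts at $\gamma(s)$ therefore has length at most $2m|\gamma'(s)|$.
Since $0$ is a limit point and $\gamma'\to0$, it follows that $\gamma\to0$ and that $|\gamma|\le2m|\gamma'|$ for large $s$.
By \eqref{eq:hessian}, $|\gamma|\le2|y(\gamma)|+o(|\gamma|)$, so $\gamma'/|\gamma'|$ converges by Lemma~\ref{lem:transverse}.

Finally, any subsequential limit $v=Q_L+{\rm const}$ of $u_{\gamma(s),|\gamma'(s)|}$ has $L$ parallel to $A$, $v(0)=0$, and $\n v(0)=\lim\gamma'/|\gamma'|$. These conditions determine $v$.
\end{proof}

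\end{document}
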